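\documentclass[twoside,12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}
\let\theta\vartheta
\let\eps\varepsilon
\let\phi\varphi
\newcommand{\R}{\mathbb R}
\newcommand{\kmin}{\kappa_*}
\newcommand{\kmax}{\kappa^*}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\sub}{\underline\theta}

\begin{document}

\title{Sliding modes on general convex sets\\ for a quasilinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a quasilinear diffusion equation controlled by $\rho$ times the subdifferential of the distance from a closed convex set $K\subset L^2(\Omega)$. Colli, Gilardi and Sprekels proved that, if $K$ is defined by constant obstacles and $\rho$ is large, some solution enters $K$ in finite time and stays there. For uniformly parabolic equations, we determine all the convex sets for which large gains have this effect: they are the sets in which the state can be held by open-loop controls, with bounds that are uniform for bounded initial data. The conclusion holds for every solution, with an explicit gain threshold and an explicit reaching time, and we show that both are optimal. The characterization fails for diffusion of porous medium type. For possibly degenerate equations, we prove existence for every $K$ and characterize the sets for which the original estimate holds. These include all rearrangement invariant convex sets.
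\end{abstract}

\section{Introduction}

A sliding mode control is a discontinuous feedback that brings the state of a system onto a prescribed set in finite time and keeps it there in spite of perturbations. For parabolic problems the target is usually a point or an affine manifold. We refer to \cite{BCGMR,CM} for phase field systems and to \cite{Mar} for minimal time problems. The recent paper \cite{LRC} treats equations governed by a maximal monotone operator in a Hilbert space, the target being the origin or, under structural conditions on the operator, a subspace.

Colli, Gilardi and Sprekels \cite{CGS} proposed to aim at a closed convex set $K\subset L^2(\Omega)$ instead. They considered the inclusion
\begin{equation}\label{intro}
\dt\theta-\operatorname{div}\bigl(\kappa(\theta)\nabla\theta\bigr)+\rho\,\partial d_K(\theta)\ni f
\quad\text{in } Q:=\Omega\times(0,T),
\end{equation}
with no-flux boundary conditions and $\theta(0)=\theta_0$, where $d_K$ is the distance from $K$. Their main theorem concerns the set $K$ of the functions with values in a fixed interval. It states that, if $\rho>\rho^*:=\|f\|_{L^\infty(0,T;L^2(\Omega))}$, there is a solution whose distance from $K$ decreases with speed at least $\rho-\rho^*$ until it vanishes. The initial datum is taken in $H^1(\Omega)$, and higher summability of the data is required if $\inf\kappa=0$.

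Here we ask for which convex sets this feedback works. There is an evident obstruction: the control in \eqref{intro} has norm at most $\rho$, so it must be possible to hold the state in $K$ by some bounded control. Let $\mu_K$ be the size of the controls needed for this when $f=0$. We prove that there is no other obstruction if $\kmin:=\inf\kappa$ is positive. Namely, with $\kmax:=\sup\kappa$, every solution enters $K$ for good at a time
\begin{equation}\label{gamma}
T^*\le\frac{d_K(\theta_0)}{\gamma\rho-\rho^*-\mu_K},
\qquad\text{where}\quad
\gamma:=\frac{2\sqrt{\kmin\kmax}}{\kmin+\kmax},
\end{equation}
as soon as the denominator is positive. The number $\gamma$ is the one occurring in the Kantorovich inequality. We show that neither the condition $\gamma\rho>\rho^*+\mu_K$ nor the bound on $T^*$ can be improved in terms of these quantities.

If $\kmin=0$, then $\gamma=0$, and indeed we exhibit a space dependent obstacle with $\mu_K<+\infty$ which is not reached for any gain. On the other hand, we characterize, for every admissible $\kappa$, the sets for which the decay estimate of \cite{CGS} holds. In particular, their theorem extends to all rearrangement invariant convex sets, to all solutions, and to all initial data in $L^2(\Omega)$, without extra summability.

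Two related lines of work should be mentioned. Replacing a constraint by a multiple of the subdifferential of the distance is a known tool for sweeping processes \cite{Thi}. Invariance and viability of closed sets have been characterized by tangency conditions for accretive and semilinear equations, see \cite{Bot,CDF}. These results concern motions that start in the set. The difficulty in reaching $K$ from outside is that the diffusion operator in \eqref{intro} is not monotone in $L^2(\Omega)$, so that $d_K$ need not be a Lyapunov function. For this reason we do not differentiate $d_K(\theta)$. We construct an auxiliary motion inside $K$, which is attracted by the projection of $\theta$ at the same rate as $\theta$ is, and compare the two motions through the time-integrated equation. That way of testing is classical. It appears in a uniqueness proof in \cite{CGS}, and it is a form of the duality estimate of Martin, Pierre and Schmitt (see \cite{PS,Mou}).

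Section~\ref{STAT} contains the precise statements. Sections~\ref{APPROX} and~\ref{EXIST} deal with approximation and existence. The reaching results are proved in Section~\ref{GOAL} and their optimality in Section~\ref{SHARP}. Two auxiliary results on convex sets are proved in the Appendix.

\section{Statement of the problem and results}\label{STAT}

Let $\Omega\subset\R^d$ be open, bounded and smooth, and let $T>0$. We set $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, so that $V\subset H\subset V^*$. The norm and the inner product of $H$ are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$, and $A:V\to V^*$ is given by $\langle Au,v\rangle:=\iO\nabla u\cdot\nabla v$. The following assumptions are in force throughout:
\begin{align}
&\kappa:\R\to[0,+\infty)\text{ is continuous and bounded},\\
&G(r):=\textstyle\int_0^r\kappa(s)\,ds\ \text{ is strictly increasing},\\
&K\subset H\text{ is nonempty, closed and convex},\\
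&\theta_0\in H,\quad f\in L^2(0,T;H),\quad\rho>0.
\end{align}
The first three are those of \cite{CGS}. We keep the notations $\kmin$, $\kmax$, $\gamma$ and $\rho^*\in[0,+\infty]$ of the Introduction. We denote by $P_K$ the projection onto $K$ and set $Q_Kv:=v-P_Kv$. The elements of $\partial d_K(v)$ have norm at most one, and
\begin{equation}\label{subdiff}
\partial d_K(v)=\{Q_Kv/d_K(v)\}\quad\text{if }v\notin K.
\end{equation}

A \emph{trajectory with source} $g\in L^2(0,T;H)$ is a function $z$ such that
\[
z\in H^1(0,T;V^*)\cap L^\infty(0,T;H),\quad G(z)\in L^2(0,T;V),\quad \dt z+AG(z)=g.
\]
We always take its representative that is weakly continuous in $H$. By Lemma~\ref{traj} below, there is exactly one trajectory for each source and each initial value $z_0\in H$. If $g=0$ we denote it by $S(t)z_0$. A \emph{solution} to our problem is a triplet $(\theta,u,\sigma)$ with
\begin{equation}\label{reg}
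\theta\in H^1(0,T;V^*)\cap L^\infty(0,T;H),\quad u\in L^2(0,T;V),\quad\sigma\in L^\infty(0,T;H)
\end{equation}
which satisfies
\begin{align}
&\dt\theta+Au+\rho\sigma=f,\quad u=G(\theta),\quad\sigma\in\partial d_K(\theta)\quad\text{a.e.\ in }(0,T),\label{pb1}\\
&\theta(0)=\theta_0.\label{pb2}
\end{align}

\begin{theorem}\label{Exist}
Problem \eqref{pb1}--\eqref{pb2} has a solution. If $\theta_0\in V$, every solution satisfies $u\in H^1(0,T;H)\cap L^\infty(0,T;V)$.
\end{theorem}

Thus, for $\theta_0\in V$ our solutions are exactly those considered in \cite{CGS}, where existence for $\kmin=0$ was obtained for constant obstacles only. We do not claim uniqueness. It is not needed, since the reaching results apply to all solutions.

We define the \emph{holding cost} of a point $z_0\in K$, and that of $K$, by
\begin{align*}
\mu(z_0)&:=\inf\bigl\{\|g\|_{L^\infty(0,T;H)}:\ \text{the trajectory from $z_0$ with source $g$ stays in $K$}\bigr\},\\
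\mu_K&:=\sup\{\mu(z_0):\ z_0\in K\},
\end{align*}
with $\inf\emptyset=+\infty$. Since trajectories can be restricted and concatenated, $\mu_K$ does not depend on $T$. It vanishes if $K$ is invariant under $S$. Our main result reads as follows.

\begin{theorem}\label{Main}
Assume that $\kmin>0$ and $\gamma\rho>\rho^*+\mu_K$. Then every solution has the following properties:
\begin{itemize}
\item[i)] if $\theta(s)\in K$ for some $s\in[0,T]$, then $\theta(t)\in K$ for all $t\in[s,T]$;
\item[ii)] $\theta(t)\in K$ for all $t\in[0,T]$ with $\displaystyle t>\frac{d_K(\theta_0)}{\gamma\rho-\rho^*-\mu_K}$.
\end{itemize}
\end{theorem}

Conversely, if i) holds for some $\rho$, for $f=0$ and for all $\theta_0\in K$, then $\mu_K\le\rho$, because $\theta$ is a trajectory with source $-\rho\sigma$. Hence a gain independent of $\theta_0$ exists if and only if $\mu_K<+\infty$. For gains depending on the size of $\theta_0$ we have a local version.

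\begin{theorem}\label{Local}
If $\kmin>0$, the following conditions are equivalent:
\begin{itemize}
\item[a)] $\mu$ is bounded on the bounded subsets of $K$;
\item[b)] for every $R>0$ there is $\rho_R$ such that, if $\rho\ge\rho_R$, $\|\theta_0\|\le R$ and $\rho^*\le R$, then every solution satisfies $\{t:\theta(t)\in K\}=[T^*,T]$ for some $T^*\in[0,T)$.
\end{itemize}
\end{theorem}

The holding cost can be read off the uncontrolled flow, and it is explicit in simple cases.

\begin{proposition}\label{Cost}
i) If $\kmin>0$, then $\gamma\nu_K\le\mu_K\le\nu_K$, where
\[
\nu_K:=\sup_{v\in K,\ 0<t\le T}\Bigl(\frac3{t^3}\int_0^td_K(S(s)v)^2\,ds\Bigr)^{1/2}.
\]
ii) Let $\psi\in H$ satisfy $G(\psi)\in V$ and $AG(\psi)\in H$. Then $\mu_K=\|\Delta G(\psi)\|$ if $K=\{\psi\}$, and $\mu_K=\|(\Delta G(\psi))^+\|$ if $K=\{v\in H:v\le\psi\}$.

\noindent
iii) If $K=\{v\in H:(v,e)\le k\}$, with $k\in\R$, $e\in V$, $\|e\|=1$ and $Ae\in H$, then $\mu$ is bounded on the bounded subsets of $K$.
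\end{proposition}

The next result allows $\kmin=0$. We call $K$ \emph{rearrangement invariant} if, along with any of its elements, it contains all functions with the same distribution.

\begin{theorem}\label{Mono}
Assume that, for some $m\ge0$,
\begin{equation}\label{lyap}
d_K(S(t)v)\le d_K(v)+mt\quad\text{for all $v\in H$ and $t\in[0,T]$}.
\end{equation}
If $\rho>\rho^*+m$, then every solution satisfies
\begin{equation}\label{decay}
d_K(\theta(t))\le\bigl(d_K(\theta(s))-(\rho-\rho^*-m)(t-s)\bigr)^+\quad\text{for }0\le s\le t\le T.
\end{equation}
Conversely, \eqref{lyap} holds with $m=0$ if, for $f=0$, every $\rho>0$ and every $\theta_0\in V$, some solution satisfies $d_K(\theta(t))\le d_K(\theta_0)$ on $[0,T]$. Finally, \eqref{lyap} holds with $m=0$ whenever $K$ is rearrangement invariant.
\end{theorem}

Thus \eqref{lyap} with $m=0$ is necessary and sufficient for the conclusion of the main theorem of \cite{CGS}. Besides the sets treated there, the rearrangement invariant ones include those defined by a prescribed mean value, by a bound on the oscillation, or by an inequality $\iO j(v)\le k$ with $j$ convex and lower semicontinuous, as well as their intersections.

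Our last two results show that Theorem~\ref{Main} is optimal in the class of all $\kappa$ and $K$ with given $\kmin$, $\kmax$ and holding cost, and that it does not extend to $\kmin=0$. Both hold for every $\Omega$ and $T$.

\begin{theorem}\label{Sharp}
Let $0<\kmin\le\kmax$ and $r,m,\rho>0$ be given numbers.
\begin{itemize}
\item[i)] If $\gamma\rho<r+m$, there are a smooth $\kappa$ with infimum $\kmin$ and supremum $\kmax$, a singleton $K$ with $\mu_K\le m$, and $f$ with $\rho^*\le r$, such that \eqref{pb1} has a stationary solution outside $K$.
\item[ii)] If $L>0$ and $(\gamma\rho-r-m)L<1$, there are such a $\kappa$, a singleton $K$ with $\mu_K=m$, and data with $\rho^*=r$ and $0<L\,d_K(\theta_0)\le T$, such that no solution meets $K$ during $[0,L\,d_K(\theta_0)]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Degen}
Let $\kappa(s)=3\min\{s^2,1\}$ and $\theta_0=1$. There are $\psi\in C^0(\overline\Omega)$ and a time independent $f\in H$ such that $K=\{v\in H:v\le\psi\}$ satisfies $\mu_K<+\infty$, while, for every $\rho>0$, no solution ever meets $K$.
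\end{theorem}

In the proofs we write $Q_t:=\Omega\times(0,t)$ and $(1*v)(t):=\int_0^tv(s)\,ds$. The letter $c$ denotes positive constants, not always the same, which are independent of the parameter that is being sent to its limit.

\section{Approximation}\label{APPROX}

We first collect a chain rule, a comparison principle and an estimate for differences of trajectories.

\begin{lemma}\label{chain}
Let $z$ be a trajectory with source $g$, let $J:H\to\R$ be convex and continuous, and let $\xi\in L^2(0,T;V)$ satisfy $\xi\in\partial J(z)$ a.e.\ in $(0,T)$. Then $J(z)$ is absolutely continuous on $[0,T]$, and
\[
\frac d{dt}J(z)+\langle AG(z),\xi\rangle=(g,\xi)\quad\text{a.e.\ in }(0,T).
\]
\end{lemma}

\begin{proof}
We use \cite[Lemme~3.3]{Bre}: if $\phi$ is proper, convex and lower semicontinuous on a Hilbert space $X$, $z\in H^1(0,T;X)$, and $\zeta\in L^2(0,T;X)$ satisfies $\zeta\in\partial\phi(z)$ a.e., then $\phi(z)$ is absolutely continuous with derivative $(\zeta,\dt z)_X$. Take $X=V^*$. Let $\phi$ equal $J$ on a closed ball of $H$ containing the range of $z$, and $+\infty$ elsewhere. It is lower semicontinuous, since on that ball convergence in $V^*$ implies weak convergence in $H$. Finally, let $\zeta$ be the image of $\xi$ under the Riesz map $V\to V^*$.
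\end{proof}

\begin{lemma}\label{comp}
Let $z$ be a trajectory with source $g$, and let $\psi\in H$ with $G(\psi)\in V$. If $z(0)\le\psi$ and $(g,\xi)\le\langle AG(\psi),\xi\rangle$ a.e.\ in $(0,T)$ for $\xi:=(G(z)-G(\psi))^+$, then $z(t)\le\psi$ for all $t$. The same holds with the three inequalities reversed and $\xi:=(G(\psi)-G(z))^+$.
\end{lemma}

\begin{proof}
The functional $J(v):=\iO\int_\psi^v(G(s)-G(\psi))^+\,ds\,dx$ is nonnegative and vanishes exactly when $v\le\psi$. Lemma~\ref{chain} gives $\frac d{dt}J(z)\le-\|\nabla\xi\|^2$. The second statement is symmetric.
\end{proof}

\begin{lemma}\label{dual}
Let $\tau\in(0,T]$, let $W,F:[0,\tau]\to H$ be bounded and measurable, and let $Z\in L^2(0,\tau;V)$. Assume that $Z=aW$ for a measurable function $a$ with $\kmin\le a\le\kmax$, and that $W+A(1*Z)=F$ everywhere in $[0,\tau]$. Then, for all $t\in[0,\tau]$,
\begin{align}
\gamma^2\int_0^t\|W\|^2&\le\int_0^t\|F\|^2,\label{dual1}\\
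\|W(t)\|_{V^*}&\le c\,\sup\nolimits_{[0,\tau]}\|F\|,\label{dual2}
\end{align}
where $c$ depends only on $\kmax$ and $T$.
\end{lemma}

\begin{proof}
Testing by $Z$, we get
\[
\int_{Q_t}a\,(W^2-WF)+\frac12\|\nabla(1*Z)(t)\|^2=0.
\]
As $a(WF-W^2)\le\kmax F^2/4$, this bounds $\|\nabla(1*Z)(t)\|$, and \eqref{dual2} follows from the equation. Next, put $k:=\kmin+\kmax$. We have $aWF\le a^2W^2/k+kF^2/4$ and $a(k-a)\ge\kmin\kmax$, whence
\[
a\,(W^2-WF)\ge\frac{\kmin\kmax}{k}\,W^2-\frac k4\,F^2=\frac k4\,(\gamma^2W^2-F^2).
\]
This yields \eqref{dual1}.
\end{proof}

\step{The approximating problem}
Let $d_K^\eps$ be the Moreau--Yosida regularization of $d_K$. It is convex and differentiable, with $\|Dd_K^\eps\|\le1$ and $d_K-\eps/2\le d_K^\eps\le d_K$. For $n\ge2$ choose $\theta_{0,n}\in V$ with $\theta_{0,n}\to\theta_0$ in $H$. The well-posedness theorem of \cite[Section~3]{CGS}, applied to the coefficient $\kappa+1/n$, provides $\theta_n\in H^1(0,T;H)\cap L^\infty(0,T;V)$ such that
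\begin{equation}\label{approx}
\begin{gathered}
\dt\theta_n+Au_n+\rho\sigma_n=f,\qquad\theta_n(0)=\theta_{0,n},\\
u_n=G(\theta_n)+\theta_n/n,\qquad\sigma_n=Dd_K^{1/n}(\theta_n).
\end{gathered}
\end{equation}
In passing to the limit, inequality \eqref{liminf} below will take the place of strong convergence in $L^2(Q)$.

\begin{lemma}\label{compact}
Let $0\le\alpha_n\to0$, and let $z_n\in L^2(0,T;V)$ be trajectories for the coefficients $\kappa+\alpha_n$, with sources $g_n$. Assume that $z_n(0)\to z_0$ strongly in $H$ and $g_n\to g$ weakly in $L^2(Q)$. Then a subsequence converges in $C^0([0,T];V^*)$, and weakly in $H$ at every time, to a trajectory $z$ for $\kappa$ with source $g$ and initial value $z_0$. Along this subsequence,
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\int_Qg_nz_n\ge\int_Qgz.
\end{equation}
\end{lemma}

\begin{proof}
Set $u_n:=G(z_n)+\alpha_nz_n$ and note that $|\nabla u_n|^2\le(\kmax+\alpha_n)\nabla u_n\cdot\nabla z_n$. Testing by $z_n$, we find that
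\begin{equation}\label{boundn}
\|z_n(t)\|\le\|z_n(0)\|+\int_0^t\|g_n\|
\end{equation}
and that $u_n$ is bounded in $L^2(0,T;V)$. Hence $z_n$ is bounded in $H^1(0,T;V^*)$, and the Ascoli theorem gives the stated convergences to some $z$. In particular, $\int_Qu_n(z_n-z)\to0$, and so
\[
\int_Q\bigl(G(z_n)-G(z)\bigr)(z_n-z)\to0.
\]
Since $G$ is strictly increasing, $z_n\to z$ a.e.\ in $Q$ for a further subsequence. Thus $u_n\to G(z)$ weakly in $L^2(0,T;V)$, and $z$ is a trajectory with source $g$.

Let $T_k$ be the truncation at the levels $\pm k$. Then $T_kz_n\to T_kz$ strongly in $L^2(Q)$. On the other hand, testing by $z_n-T_kz_n$ gives
\[
\int_Qg_n(z_n-T_kz_n)\ge-\frac12\|z_n(0)-T_kz_n(0)\|^2.
\]
Therefore the left-hand side of \eqref{liminf} is at least $\int_Qg\,T_kz-\frac12\|z_0-T_kz_0\|^2$, and we let $k\to\infty$.
\end{proof}

\section{Existence}\label{EXIST}

\begin{lemma}\label{traj}
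For every $z_0\in H$ and $g\in L^2(0,T;H)$ there is a unique trajectory $z$ with source $g$ and $z(0)=z_0$. It is strongly right continuous in $H$, and
\begin{equation}\label{bound}
\|z(t)\|\le\|z(s)\|+\int_s^t\|g\|\quad\text{for }0\le s\le t\le T.
\end{equation}
If $z_0\in V$, then $G(z)\in H^1(0,T;H)\cap L^\infty(0,T;V)$.
\end{lemma}

\begin{proof}
Existence follows from Lemma~\ref{compact}, applied to \eqref{approx} with $K=H$, $f=g$ and $\theta_0=z_0$. For two trajectories, \eqref{dual2} with $W=z_1-z_2$ and $Z=G(z_1)-G(z_2)$ gives
\begin{equation}\label{stab}
\|z_1(t)-z_2(t)\|_{V^*}\le c\,\bigl(\|z_1(0)-z_2(0)\|+\|g_1-g_2\|_{L^1(0,T;H)}\bigr),
\end{equation}
whence uniqueness. Inequality \eqref{bound} follows from \eqref{boundn} if $s=0$, and for general $s$ by restarting at time $s$ and using uniqueness. Together with weak continuity, it implies strong right continuity.

If $z_0\in V$, we take $\theta_{0,n}=z_0$. Since $\dt u_n$ and $Au_n$ belong to $L^2(Q)$, we may multiply \eqref{approx} by $\dt u_n$. As $|\dt u_n|^2\le(\kmax+1)\dt\theta_n\,\dt u_n$, we obtain a bound for $u_n$ in $H^1(0,T;H)\cap L^\infty(0,T;V)$, which passes to the limit.
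\end{proof}

\step{Proof of Theorem~\ref{Exist}}
Consider \eqref{approx}. For a subsequence, $\sigma_n\to\sigma$ weakly star in $L^\infty(0,T;H)$. By Lemma~\ref{compact} with $g_n=f-\rho\sigma_n$, we may assume that $\theta_n$ converges to the trajectory $\theta$ from $\theta_0$ with source $f-\rho\sigma$, and that $\limsup\int_Q\sigma_n\theta_n\le\int_Q\sigma\theta$. For $v\in L^2(0,T;H)$, the convexity of $d_K^{1/n}$ gives
\[
\int_Q\sigma_n(v-\theta_n)+\int_0^Td_K(\theta_n)\le\int_0^Td_K(v)+\frac T{2n}.
\]
Taking the lower limit, we get $\int_Q\sigma(v-\theta)+\int_0^Td_K(\theta)\le\int_0^Td_K(v)$. As $v$ is arbitrary, $\sigma\in\partial d_K(\theta)$ a.e.\ in $(0,T)$. The regularity statement is contained in Lemma~\ref{traj}.\qed

\section{Proof of Theorems \ref{Main}, \ref{Local} and \ref{Mono}}\label{GOAL}

Let $(\theta,u,\sigma)$ be any solution, with $\rho^*<+\infty$, and put $D(t):=d_K(\theta(t))$. The function $D$ is bounded. It is lower semicontinuous by the weak continuity of $\theta$, and right continuous by Lemma~\ref{traj}.

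Suppose for the moment that $\theta(t)\notin K$ for all $t$ in an interval $[0,\tau]$. Then $D$ has a positive minimum there, and we can define
\[
\lambda:=\rho/D\in L^\infty(0,\tau),\qquad E:=\exp(1*\lambda).
\]
By \eqref{subdiff}, the equation becomes $\dt\theta+AG(\theta)+\lambda Q_K\theta=f$ on $(0,\tau)$. Given a number $N\ge0$, to be chosen later, we also put
\begin{equation}\label{defy}
\Phi:=D(0)+N\,(1*E),\qquad y:=\Phi/E.
\end{equation}
The function $y$ is positive and Lipschitz continuous, and
\begin{equation}\label{ode}
y(0)=D(0),\qquad y'=N-\rho\,y/D\quad\text{a.e.\ in }(0,\tau).
\end{equation}

\step{The auxiliary motion}
Fix $n$ and set $t_k:=k\tau/n$ and $E_k:=E(t_k)$. Starting from a value $z(0)\in H$, we build a function $z$ on $[0,\tau]$ recursively. On $[t_k,t_{k+1})$ it is the trajectory issuing from $z(t_k)$ with some source $g$. Denoting by $z(t_{k+1}^-)$ the final value of this trajectory, we define $z(t_{k+1})$ by
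\begin{equation}\label{jump}
E_{k+1}\,z(t_{k+1})=E_k\,z(t_{k+1}^-)+\int_{t_k}^{t_{k+1}}E'(s)\,P_K\theta(s)\,ds+j_k.
\end{equation}
The value $z(0)$, the source $g$ and the elements $j_k\in H$ will be chosen in two different ways.

Let $\overline E$ equal $E_k$ on $[t_k,t_{k+1})$ and $E_n$ at $\tau$, and set
\[
W:=\overline E\,(\theta-z),\qquad Z:=\overline E\,\bigl(G(\theta)-G(z)\bigr).
\]
Then $Z=aW$ with $\kmin\le a\le\kmax$. Between the nodes we have $\dt W+AZ=\overline E(f-g-\lambda Q_K\theta)$. By \eqref{jump}, the jump of $W$ at $t_{k+1}$ is
\[
\int_{t_k}^{t_{k+1}}E'(s)\bigl(\theta(t_{k+1})-P_K\theta(s)\bigr)\,ds-j_k.
\]
We add these contributions and use $E'=\lambda E$. If $t_k$ is the last node not exceeding $t$, we obtain
\begin{equation}\label{key}
W(t)+A(1*Z)(t)=F(t):=\theta_0-z(0)+\int_0^t\overline E\,(f-g)-\sum_{i<k}j_i+r_n(t),
\end{equation}
where, with $\hat s$ denoting the first node larger than $s$,
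\[
r_n(t):=\int_0^{t_k}E'(s)\bigl(\theta(\hat s)-\theta(s)\bigr)\,ds+\int_0^{t_k}\lambda\,(E-\overline E)\,Q_K\theta-\int_{t_k}^t\lambda\,\overline E\,Q_K\theta.
\]
Since $\theta$ is bounded and right continuous in $H$, and $\overline E\to E$ uniformly, dominated convergence shows that
\begin{equation}\label{rest}
\sup\nolimits_{[0,\tau]}\|r_n\|\to0\quad\text{as }n\to\infty.
\end{equation}

\step{Proof of Theorem~\ref{Main}}
Take $M>\mu_K$ and $N:=\rho^*+M$. We choose $z(0)=P_K\theta_0$ and $j_k=0$. If $z(t_k)\in K$, we can choose $g$ on $(t_k,t_{k+1})$ so that $\|g\|\le M$ and the trajectory stays in $K$. Then \eqref{jump} expresses $z(t_{k+1})$ as an average of elements of $K$, so $z(t_{k+1})\in K$. By induction, $z$ takes all its values in $K$. Consequently,
\[
\|W\|\ge\overline E\,D\quad\text{and}\quad\|F\|\le\Phi+\|r_n\|\quad\text{on }[0,\tau].
\]
We apply \eqref{dual1} and let $n\to\infty$, which gives
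\[
h(t):=\int_0^t\bigl(\gamma^2E^2D^2-\Phi^2\bigr)\le0\quad\text{for all }t\in[0,\tau].
\]
As $\Phi^{-2}$ is positive and nonincreasing, an integration by parts yields
\[
\gamma^2\int_0^\tau\Bigl(\frac Dy\Bigr)^2-\tau=\int_0^\tau h'\,\Phi^{-2}=h(\tau)\,\Phi(\tau)^{-2}-\int_0^\tau h\,(\Phi^{-2})'\le0.
\]
By the Jensen inequality for $s\mapsto s^{-1/2}$, it follows that $\int_0^\tau y/D\ge\gamma\tau$. Hence \eqref{ode} implies
\[
0<y(\tau)\le D(0)-(\gamma\rho-N)\,\tau.
\]
The argument can be started at any time $s$ in place of $0$. We have thus proved that
\begin{equation}\label{excursion}
(\gamma\rho-\rho^*-M)(t-s)\le D(s)\quad\text{whenever $D>0$ on $[s,t]$},
\end{equation}
and we can let $M$ decrease to $\mu_K$.

Suppose that i) fails. The set $\{D=0\}$ is closed, so there are $t_0<t$ with $D(t_0)=0$ and $D>0$ on $(t_0,t]$. Letting $s\searrow t_0$ in \eqref{excursion} contradicts the right continuity of $D$. Thus i) holds. Finally, if $D(t)>0$, then $D>0$ on $[0,t]$ by i), and \eqref{excursion} with $s=0$ gives ii).\qed

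\step{Proof of Theorem~\ref{Local}}
Assume b) and take $f=0$. A solution starting from $\theta_0\in K$ with $\|\theta_0\|\le R$ exists by Theorem~\ref{Exist} and stays in $K$. Hence $\mu(\theta_0)\le\rho_R$, which proves a).

Assume a). Since $\kmin>0$, all trajectories belong to $L^2(0,T;V)$. Some of them stay in $K$, so $K$ contains an element $z_*\in V$. We test \eqref{pb1} by $\theta-z_*$. As $(\sigma,\theta-z_*)\ge0$, we get
\[
\frac12\frac d{dt}\|\theta-z_*\|^2\le\frac{\kmax}4\|\nabla z_*\|^2+R\,\|\theta-z_*\|.
\]
Thus $\|P_K\theta\|\le R_1$ on $[0,T]$, where $R_1$ depends on $R$ but not on $\rho$. Choose
\[
M>\sup\{\mu(v):v\in K,\ \|v\|\le R_1+1\},\qquad\tau_0:=\min\{1/M,T/2\}.
\]
If $\tau\le\tau_0$, the construction of the previous proof can be carried out with this $M$. Indeed, \eqref{bound} and \eqref{jump} give $\|z(t_k)\|\le R_1+Mt_k\le R_1+1$ by induction. So \eqref{excursion} holds provided that $t-s\le\tau_0$. Now choose $\rho_R$ such that $(\gamma\rho_R-R-M)\tau_0>R+\|z_*\|$. Since $D(0)\le R+\|z_*\|$, the solution meets $K$ during $[0,\tau_0]$. It cannot leave $K$ afterwards, by the argument used for i), in which $t-t_0$ can be taken arbitrarily small.\qed

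\medskip
For Theorem~\ref{Mono} we need the following fact, whose proof is in the Appendix.

\begin{lemma}\label{rearr}
If $K$ is rearrangement invariant and $v\in V$, then $Q_Kv\in V$, and $|\nabla Q_Kv|\le|\nabla v|$ and $\nabla v\cdot\nabla Q_Kv\ge0$ a.e.\ in $\Omega$.
\end{lemma}

\step{Proof of Theorem~\ref{Mono}}
Assume \eqref{lyap}, let $D>0$ on $[0,\tau]$, and take $N:=\rho^*+m$. This time we choose
\[
z(0)=\theta_0,\qquad g=0,\qquad j_k=E_k\int_{t_k}^{t_{k+1}}f.
\]
By \eqref{key} and \eqref{rest}, $F\to0$ uniformly in $H$. Hence $z(\tau)\to\theta(\tau)$ in $V^*$ as $n\to\infty$, by \eqref{dual2}. The convergence is also weak in $H$, because \eqref{bound} and \eqref{jump} give $E_{k+1}\|z(t_{k+1})\|\le E_k\|z(t_k)\|+c/n$. Since $d_K$ is convex, $1$-Lipschitz and zero on $K$, it follows from \eqref{jump} and \eqref{lyap} that
\[
E_{k+1}\,d_K(z(t_{k+1}))\le E_k\,d_K(z(t_{k+1}^-))+\|j_k\|\le E_k\,d_K(z(t_k))+NE_k\,\tau/n.
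\]
Summing over $k$ and using weak lower semicontinuity, we obtain $E(\tau)D(\tau)\le\Phi(\tau)$. The same holds at every earlier time, that is, $D\le y$ on $[0,\tau]$. Then \eqref{ode} gives $y'\le N-\rho$. After a translation in time, we conclude that
\[
D(t)\le D(s)-(\rho-N)(t-s)\quad\text{whenever $D>0$ on $[s,t]$}.
\]
As before, this prevents $\theta$ from leaving $K$, and \eqref{decay} follows.

For the converse, let $v\in H$. Take $\theta_{0,n}\in V$ converging to $v$ in $H$, gains $\rho_n\to0$, and solutions $\theta_n$ as in the statement. By \eqref{stab} and \eqref{bound}, $\theta_n(t)\to S(t)v$ weakly in $H$. Therefore $d_K(S(t)v)\le\liminf d_K(\theta_{0,n})=d_K(v)$.

Finally, let $K$ be rearrangement invariant, and let $z_n\in L^2(0,T;V)$ be the approximations of $S(\cdot)v$ used in the proof of Lemma~\ref{traj}. We apply Lemma~\ref{chain}, for the coefficient $\kappa+1/n$, to $J=d_K^2/2$, whose gradient is $Q_K$. By Lemma~\ref{rearr}, $d_K(z_n(t))\le d_K(z_n(0))$. In the limit we get \eqref{lyap} with $m=0$.\qed

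\section{Proof of Theorems \ref{Sharp} and \ref{Degen}}\label{SHARP}

The examples for Theorem~\ref{Sharp} use a rapidly oscillating $\kappa$, together with the averaging and corrector techniques of periodic homogenization.

\step{The oscillating coefficient}
We write $\overline h$ for the mean value of a $1$-periodic function $h$. Let $b$ be smooth and $1$-periodic, with minimum $1/\kmax$ and maximum $1/\kmin$, and set
\[
\gamma_b:=\overline b\,\big/\,\bigl(\overline{b^2}\bigr)^{1/2}.
\]
We can make $\gamma_b$ as close to $\gamma$ as we wish. Indeed, this ratio equals $\gamma$ for the step function that takes the value $1/\kmax$ on a fraction $\kmax/(\kmin+\kmax)$ of the period and $1/\kmin$ on the rest.

Let $e\in C^\infty(\overline\Omega)$ be a Neumann eigenfunction, with $Ae=\Lambda e$, $\Lambda>0$ and $\|e\|=1$. Put $\Omega':=\{x\in\Omega:\nabla e(x)\ne0\}$. Almost everywhere outside $\Omega'$ we have $\Delta e=0$, hence $e=0$. For a small $p>0$ we define
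\begin{gather*}
U:=-me/\Lambda,\qquad b_p:=b(U/p),\qquad\eps:=p^{3/2},\qquad\beta(s):=\int_0^sb(s'/p)\,ds',\\
G:=\beta^{-1},\qquad\kappa:=G',\qquad\psi:=\beta(U),\qquad K:=\{\psi\}.
\end{gather*}
Then $\kappa$ is smooth and has the required infimum and supremum. Moreover, $AU=-me$, so that $\mu_K=m$. The Taylor formula gives, for every function $v$,
\begin{equation}\label{taylor}
|\beta(U+v)-\psi-b_pv|\le c\,v^2/p.
\end{equation}

We shall use the following averaging property. Let $h$ be continuous and $1$-periodic. Let $Y_p\in L^2(0,L;V)$ be uniformly bounded functions such that $p\nabla Y_p\to0$ in $L^2(\Omega\times(0,L))$ as $p\to0$. Then
\begin{equation}\label{average}
\int_{\Omega'}\bigl(h(U/p)-\overline h\bigr)Y_p\,dx\to0\quad\text{in }L^1(0,L).
\end{equation}
To see this, insert a cutoff $\zeta\in C_c^\infty(\Omega')$, which changes the integral by at most $c\|1-\zeta\|_{L^1(\Omega')}$. If $h_1$ is a periodic primitive of $h-\overline h$, then
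\[
h(U/p)-\overline h=p\,\nabla\bigl(h_1(U/p)\bigr)\cdot\nabla U/|\nabla U|^2\quad\text{in }\Omega'.
\]
An integration by parts bounds the integral with the cutoff by $c_\zeta\,p\,(1+\|\nabla Y_p\|)$, where $c_\zeta$ depends on $\zeta$ but not on $p$. This proves \eqref{average}.

\step{Proof of Theorem~\ref{Sharp}, part i)}
Replacing $m$ by $\min\{m,\gamma\rho\}$, we may assume that $|\gamma\rho-m|<r$. So we can fix $b$ and $\phi\in C_c^\infty(\Omega')$, with $\|\phi\|=1$, such that $\|\gamma_b\rho\,\phi-me\|<r$. Let $X$ be periodic with $X''=b-\overline b$, put $k:=\rho\,(\overline{b^2})^{-1/2}$, and define
\[
v:=\eps\phi+k\,p^2X(U/p)\,\frac{\phi}{|\nabla U|^2},\qquad\theta:=\beta(U+v),\qquad w:=\theta-\psi.
\]
The function $v$ is smooth with compact support. By differentiation and by \eqref{taylor},
\[
\Delta v=k\,(b_p-\overline b)\,\phi+O(p),\qquad w/\eps=b_p\phi+O(p^{1/2}),
\]
uniformly in $\Omega$. Moreover, $\|b_p\phi\|^2\to\overline{b^2}$ by \eqref{average}. Hence $w\neq0$ for small $p$, and $\rho w/\|w\|-kb_p\phi\to0$ in $H$. Now $\theta$ is a stationary solution outside $K$ for the datum
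\[
f:=AG(\theta)+\rho\,\frac w{\|w\|}=-me-\Delta v+\rho\,\frac w{\|w\|}.
\]
As $p\to0$, this datum converges in $H$ to $k\overline b\,\phi-me=\gamma_b\rho\,\phi-me$. Thus $\|f\|<r$ for small $p$.\qed

\step{Proof of Theorem~\ref{Sharp}, part ii)}
Put $N:=r+m$, and fix $b$ and $\delta\in(0,1)$ such that
\begin{equation}\label{choice}
(\gamma_b\rho-N)^+L<1-\delta.
\end{equation}
We take $f:=re$ and $\theta_0:=\psi+\eps e$, so that $d_K(\theta_0)=\eps$, and $L\eps\le T$ for small $p$. Suppose, for contradiction, that for a sequence $p\to0$ there are solutions meeting $K$ during $[0,L\eps]$. The functions $w:=\theta-\psi$ and $v:=u-U$ satisfy
\begin{equation}\label{eqw}
\dt w+Av+\rho\sigma=Ne,\qquad\text{with }\sigma=w/\|w\|\text{ when }w\ne0.
\end{equation}

The functional $J(\theta):=\iO\int_\psi^\theta(G(s)-U)\,ds\,dx$ lies between $\kmin\|w\|^2/2$ and $\kmax\|w\|^2/2$. As $(\sigma,v)\ge0$, Lemma~\ref{chain} gives $\frac d{dt}J(\theta)+\|\nabla v\|^2\le N\|v\|\le c\,J(\theta)^{1/2}$. Therefore, with constants independent of $p$,
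\[
\|w\|\le c_1\eps\ \text{ on }[0,L\eps],\qquad\int_0^{L\eps}\|\nabla v\|^2\le c\,\eps^2.
\]
Let $c_2:=\kmax\|e\|_{L^\infty(\Omega)}\max\{1,Nc_1/\rho\}$. Then $|v(0)|\le c_2\eps$. At the points where $v>c_2\eps$ we have $\rho\sigma\ge\rho c_2/(\kmax c_1)\ge Ne$, and likewise $\rho\sigma\le Ne$ where $v<-c_2\eps$. So Lemma~\ref{comp}, with the barriers $\beta(U\pm c_2\eps)$, shows that $|v|\le c_2\eps$ up to the time $L\eps$.

We now rescale, setting $\omega(s):=w(\eps s)/\eps$ and $Y(s):=v(\eps s)/\eps$ for $s\in[0,L]$. The previous estimates and \eqref{taylor} become
\[
|Y|\le c_2,\qquad p^2\int_0^L\|\nabla Y\|^2\le c\,p^2/\eps=c\,p^{1/2},\qquad|\omega-b_pY|\le c\,p^{1/2}.
\]
We apply \eqref{average} to $Ye$ with $h=b$, and to $Y^2$ with $h=b^2$. Up to terms tending to zero in $L^1(0,L)$, we have $(\omega,e)=\overline b\int_{\Omega'}Ye$ and $\int_{\Omega'}\omega^2=\overline{b^2}\int_{\Omega'}Y^2$. By the Schwarz inequality, it follows that
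\[
q:=(\omega,e)\le\gamma_b\|\omega\|+R_p,\qquad\text{where }0\le R_p\to0\text{ in }L^1(0,L).
\]
We have $q(0)=1$, and $q$ vanishes somewhere in $[0,L]$. Let $s_p$ be the first time at which $q=\delta$. On $(0,s_p)$ it holds that $\|\omega\|\ge q\ge\delta$, and testing \eqref{eqw} by $e$ gives
\[
-q'=\rho\,\frac q{\|\omega\|}-N+\eps\Lambda\,(Y,e)\le\gamma_b\rho-N+\frac\rho\delta\,R_p+c\,\eps.
\]
Integrating over $(0,s_p)$ and letting $p\to0$, we contradict \eqref{choice}.\qed

\step{Proof of Theorem~\ref{Degen}}
Here $G(s)=s^3$ for $|s|\le1$. We write $x=(x_1,x')$ and assume that $0\in\Omega$. Fix $U\in C_c^\infty(\Omega)$ such that $|U|\le1/2$ and $U(x)=x_1$ in a cylinder $(-\ell_0,\ell_0)\times B$ compactly contained in $\Omega$. Fix also $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on a smaller ball. (If $d=1$, omit $B$ and take $\zeta=1$.) We set
\[
\psi:=U^{1/3},\qquad f:=-\Delta U+|x_1|^{-9/20}\in H.
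\]
Proposition~\ref{Cost} gives $\mu_K=\|(\Delta U)^+\|<+\infty$.

We construct a stationary subsolution outside $K$. Let $\eta(s):=1+|s|^{4/3}-2s^2$ for $|s|\le1$, and $\eta(s):=0$ otherwise. Then $(1-s^2)^+\le\eta\le2$. The distribution $\eta''$ equals $\frac49|s|^{-2/3}-4$ in $(-1,1)$ and has positive masses at $\pm1$. Hence
\begin{equation}\label{eta}
-\eta''+\tfrac29\,|s|^{-2/3}\eta\le4\cdot{\bf1}_{(-1,1)}.
\end{equation}
For small $\ell>0$ we put
\[
v:=\tfrac18\,\ell^{31/20}\,\eta(x_1/\ell)\,\zeta(x'),\qquad\sub:=(U+v)^{1/3},\qquad\lambda_0:=\tfrac16\,\ell^{-4/3}.
\]
Then $\psi\le\sub\le1$ and $G(\sub)=U+v$. On the support of $v$ we have
\[
\sub-\psi=\frac v{\sub^2+\sub\psi+\psi^2}\le\frac43\,|x_1|^{-2/3}\,v.
\]
Together with \eqref{eta}, this gives, for small $\ell$ and in the sense of distributions,
\[
-\Delta v+\lambda_0(\sub-\psi)\le\tfrac18\,\ell^{-9/20}\,(4+c\,\ell^2)\,{\bf1}_{\{|x_1|<\ell\}}\le|x_1|^{-9/20}.
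\]
Since $v$ is Lipschitz continuous with compact support in $\Omega$, we infer that
\begin{equation}\label{subsol}
\langle AG(\sub),\xi\rangle\le\bigl(f-\lambda_0(\sub-\psi),\xi\bigr)\quad\text{for all nonnegative }\xi\in V.
\end{equation}
Where $\zeta=1$ and $-\ell^{31/20}/16<x_1<0$, we have $U+v\ge0$, and so $\sub-\psi\ge|x_1|^{1/3}$. Consequently,
\[
\lambda_0\,d_K(\sub)=\lambda_0\|\sub-\psi\|\ge c\,\ell^{-4/3}\bigl(\ell^{31/20}\bigr)^{5/6}=c\,\ell^{-1/24}.
\]

Given $\rho$, we can therefore fix $\ell$ such that $\lambda_0\,d_K(\sub)>\rho$. Let $(\theta,u,\sigma)$ be any solution. As $\theta_0\ge\sub$ and $\theta$ is weakly continuous, there is a largest $\tau\in[0,T]$ such that $\theta\ge\sub$ on $[0,\tau]$. Suppose that $\tau<T$. We have $d_K(\theta(\tau))\ge d_K(\sub)>\rho/\lambda_0$, so that $d_K(\theta)>\rho/\lambda_0$ on some interval $[\tau,\tau']$ with $\tau'>\tau$. On that interval,
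\[
\rho\sigma=\frac{\rho\,(\theta-\psi)^+}{d_K(\theta)}\le\lambda_0(\sub-\psi)\quad\text{at the points where }\theta<\sub.
\]
By \eqref{subsol} and Lemma~\ref{comp}, $\theta\ge\sub$ on $[\tau,\tau']$, a contradiction. Thus $\tau=T$, and $d_K(\theta(t))\ge d_K(\sub)>0$ for all $t$.\qed

\section{Appendix}

\step{Proof of Lemma~\ref{rearr}}
We use the standard comonotonicity argument from rearrangement theory. Set $p:=P_Kv$ and $q:=Q_Kv$, and let $\Sigma\subset\R^2$ be the essential range of $(p,q)$. We claim that $(p_1-p_2)(q_1-q_2)\ge0$ for any two points $(p_i,q_i)$ of $\Sigma$.

If not, there are disjoint sets $\Omega_1,\Omega_2\subset\Omega$ of equal positive measure such that
\[
(p(x)-p(y))(q(x)-q(y))<0\quad\text{for all $x\in\Omega_1$ and $y\in\Omega_2$}.
\]
Let $\pi:\Omega_1\to\Omega_2$ be a measure preserving bijection, up to null sets. Let $\tilde p$ be obtained from $p$ by exchanging its values at $x$ and $\pi(x)$ for every $x\in\Omega_1$. Then $\tilde p\in K$, and
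\[
(q,\tilde p-p)=\int_{\Omega_1}(q-q\circ\pi)(p\circ\pi-p)>0,
\]
which is impossible since $p=P_Kv$. The claim follows.

Hence $0\le q_2-q_1\le(p_2+q_2)-(p_1+q_1)$ for any two points of $\Sigma$ with $p_1+q_1\le p_2+q_2$. This means that $q=\phi(p+q)=\phi(v)$ a.e., for a nondecreasing $1$-Lipschitz function $\phi$, which extends to $\R$ with the same properties. The chain rule in $V$ concludes the proof.\qed

\step{Proof of Proposition~\ref{Cost}}
i) Let $z$ be a trajectory from $v\in K$ that stays in $K$, with $\|g\|\le M$. Inequality \eqref{dual1} for $W=z-S(\cdot)v$ and $F=1*g$ gives $\gamma^2\int_0^td_K(S(s)v)^2\,ds\le M^2t^3/3$. Thus $\gamma\nu_K\le\mu_K$.

For the other inequality we use the polygonal construction of viability theory. Let $z_0\in K$ and $M>\nu_K$, and let $\delta\in(0,T)$ be so small that $M^2(1-\delta^3)>\nu_K^2$. By the definition of $\nu_K$ with $t=\delta$, for each $v\in K$ there is $s\in[\delta^2,\delta]$ such that $d_K(S(s)v)\le Ms$. Starting from $z_0$, we alternate the free evolution for such a time with the projection onto $K$. Finitely many steps cover $[0,T]$. We obtain a function $\tilde z_\delta$ which belongs to $K$ at the nodes $t_k$, and whose jump $j_k$ at $t_{k+1}$ satisfies $\|j_k\|\le M(t_{k+1}-t_k)$. By \eqref{bound}, it is bounded in $H$ uniformly in $\delta$.

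Let $z_\delta$ be the trajectory from $z_0$ whose source equals $j_k/(t_{k+1}-t_k)$ on $(t_k,t_{k+1})$. Lemma~\ref{dual} applies to $W=z_\delta-\tilde z_\delta$ with $\|F\|\le M\delta$, so that $W\to0$ uniformly in $V^*$. By Lemma~\ref{compact}, along a sequence $\delta\to0$, $z_\delta$ converges in $C^0([0,T];V^*)$ to a trajectory $z$ whose source has norm at most $M$. Each $z(t)$ is the weak limit in $H$ of values of $\tilde z_\delta$ at nodes tending to $t$. Hence $z(t)\in K$, and $\mu(z_0)\le M$.

ii) The constant trajectory $\psi$ has source $AG(\psi)=-\Delta G(\psi)$, which settles the case $K=\{\psi\}$. Let $K=\{v\le\psi\}$. By Lemma~\ref{comp}, the source $-(\Delta G(\psi))^+$ keeps in $K$ every trajectory starting there. Conversely, let $z\le\psi$ be a trajectory from $\psi$ with $\|g\|\le M$. For nonnegative $\phi\in C_c^\infty(\Omega)$ we have
\[
0\ge(z(t)-\psi,\phi)\ge\int_0^t(G(z),\Delta\phi)-Mt\,\|\phi\|.
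\]
Dividing by $t$ and letting $t\searrow0$, we get $(\Delta G(\psi),\phi)\le M\|\phi\|$. Therefore $\|(\Delta G(\psi))^+\|\le M$.

iii) Set $c_0:=\kmax\|Ae\|$ and, for $z_0\in K$, take $g(t):=-c_0\|z_0\|\exp(c_0t)\,e$. Then $\|z(t)\|\le\|z_0\|\exp(c_0t)$ by \eqref{bound}, so that $\frac d{dt}(z,e)=(g,e)-(G(z),Ae)\le0$. Hence $z$ stays in $K$, and $\mu(z_0)\le c_0\exp(c_0T)\|z_0\|$.\qed

\begin{thebibliography}{99}

\bibitem{BCGMR}
V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, E. Rocca,
Sliding mode control for a nonlinear phase-field system,
SIAM J. Control Optim. {\bf 55} (2017), 2108--2133; arXiv:1506.01665.

\bibitem{Bot}
D. Bothe,
Flow invariance for perturbed nonlinear evolution equations,
Abstr. Appl. Anal. {\bf 1} (1996), 417--433.

\bibitem{Bre}
H. Brezis,
``Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert'',
North-Holland, Amsterdam, 1973.

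\bibitem{CDF}
P. Cannarsa, G. Da Prato, H. Frankowska,
Domain invariance for local solutions of semilinear evolution equations in Hilbert spaces,
J. London Math. Soc. {\bf 102} (2020), 287--318.

\bibitem{CGS}
P. Colli, G. Gilardi, J. Sprekels,
Constrained evolution for a quasilinear parabolic equation,
J. Optim. Theory Appl. {\bf 170} (2016), 713--734; arXiv:1602.07237.

\bibitem{CM}
P. Colli, D. Manini,
Sliding mode control for a generalization of the Caginalp phase-field system,
arXiv:1911.01481 (2019).

\bibitem{LRC}
M. Labbadi, C. Roman, Y. Chitour,
On robust fixed-time stabilization of the Cauchy problem in Hilbert spaces,
arXiv:2601.08335 (2026).

\bibitem{Mar}
G. Marinoschi,
Minimal time sliding mode control for evolution equations in Hilbert spaces,
arXiv:1906.11918 (2019).

\bibitem{Mou}
A. Moussa,
From non-local to classical SKT systems: triangular case with bounded coefficients,
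arXiv:1711.08662 (2017).

\bibitem{PS}
M. Pierre, D. Schmitt,
Blowup in reaction-diffusion systems with dissipation of mass,
SIAM J. Math. Anal. {\bf 28} (1997), 259--269.

\bibitem{Thi}
L. Thibault,
Sweeping process with regular and nonregular sets,
J. Differential Equations {\bf 193} (2003), 1--26.

\end{thebibliography}

\end{document}
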